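\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,stmaryrd,framed}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Int}{\mathbb{Z}}
\newcommand{\deff}{\coloneqq}
\newcommand{\from}{\colon}
\newcommand{\fconv}{\mathbin{\circledast_f}}
\newcommand{\fConv}{\textnormal{$f$-\textsc{Convolution}}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\Oc}[1]{\widetilde{\mathcal{O}}\bigl(#1\cdot\mathrm{polylog}(M)\bigr)}
\newcommand{\iv}[1]{\llbracket #1\rrbracket}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}

\title{Computing Generalized Convolutions with a Spanning Forest}
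\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fix a finite set $D$ and an operation $f\from D\times D\to D$, and write
$\oplus_f$ for the operation it induces on $D^n$. Given tables
$g,h\from D^n\to\{-M,\ldots,M\}$, the \fConv{} problem asks for the sums
$\sum_{\bu\oplus_f\bw=\bv}g(\bu)h(\bw)$ for all $\bv\in D^n$.
Esmer, Kulik, Marx, Schepper and W\k{e}grzycki lowered the base $|D|^2$ of the
obvious running time to $\frac34|D|^2$ for even $|D|$, and to
$\frac34|D|^2+\frac14|D|$ for odd $|D|$.

We give a short, self-contained proof of their theorem, including its version
for three different domains. The algorithm is a Karatsuba-style recursion whose
coefficients are read off from spanning forests. The only facts we need are that
a forest is bipartite and that differences telescope around a cycle. There are
no Fourier transforms, no primes, no divisions and no fast matrix
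multiplication.
\end{abstract}

\section{Introduction}

Many exact and parameterized algorithms spend most of their time merging two
tables indexed by vectors of states. Subset convolution~\cite{BHKK07} and the
join step of dynamic programming on tree decompositions~\cite{RBR09} are
standard examples. Van Rooij~\cite{Rooij21} studied such merges under a common
definition. For a finite set $D$ and a function $f\from D\times D\to D$, the
\fConv{} of $g,h\from D^n\to\{-M,\ldots,M\}$ is the table
\[
  (g\fconv h)(\bv)\deff\sum_{\bu\oplus_f\bw=\bv}g(\bu)\cdot h(\bw)
  \qquad(\bv\in D^n),
\]
where $\oplus_f$ applies $f$ in each coordinate. Evaluating the definition takes
$|D|^{2n}$ multiplications.

Esmer, Kulik, Marx, Schepper and W\k{e}grzycki~\cite{EKMSW} proved that an
exponential saving is possible whatever $f$ is. They cut the table of $f$ into
pieces that behave like modular addition, and bound the total cost by playing two
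constructions against each other. A dynamic program distributes the input among
the pieces. The pieces are then handled by Fourier transforms over several prime
fields, which calls for Chinese remaindering and an estimate on primes in
arithmetic progressions. Brand, Curticapean, Li and Pratt~\cite{BCLP} later
obtained a faster algorithm by a brief reduction to matrix multiplication. There
the saving comes entirely from the fast matrix multiplication algorithm that is
plugged in.

\begin{framed}
\noindent\textbf{Question 1:} Does the theorem of Esmer et al.\ have a short
proof from first principles?
\end{framed}

\subsection{Our Results}

We answer Question~1 with a complete proof of the following
statement.\footnote{The function $f$ and its domains are fixed, and hidden
constants may depend on them. The notation $\widetilde{\Oh}$ suppresses factors
polynomial in $n$, that is, polylogarithmic in the table size.}

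\begin{theorem}[Generalized Convolution, {\cite[Theorem~1.1]{EKMSW}}]
\label{thm:main}
For every finite set $D$ and every $f\from D\times D\to D$, \fConv{} can be
solved deterministically in time $\Oc{\lceil\frac34|D|^2\rceil^{n}}$.
\end{theorem}

For even $|D|$ this is the bound of~\cite{EKMSW}. For odd $|D|$ the base equals
$\frac34|D|^2+\frac14$, which is at most the $\frac34|D|^2+\frac14|D|$ stated
there. We also prove the version for $f\from L\times R\to T$
(Theorem~\ref{thm:general}). Our contribution is the proof, not the running time:
the algorithm of~\cite{BCLP} remains faster.

\paragraph{Our Technique: One Product per Edge.}
Suppose that the case $n=1$ can be solved with $k$ products of integer linear
combinations of the inputs. The usual recursion then handles $n$ coordinates with
$k^n$ products, so it is enough to make $k$ small.

Like Esmer et al., we take the rows of the table of $f$ two at a time and view
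each column as an edge joining its two entries. Brute force pays two products per
edge. We pay one, plus a surcharge on at most half of the vertices. To this end
we fix a spanning forest and pay the surcharge on its smaller color class. An
edge of the forest has an endpoint in this class, and a Karatsuba-like identity
reduces its cost to one. Any other edge closes a cycle, and the signed sum around
that cycle is a single product. A pair of rows therefore costs $|D|+|D|/2$, and
there are $|D|/2$ pairs.

\subsection{Related Work}

The recursion in Section~\ref{sec:algo} is the classical one behind the
algorithms of Karatsuba~\cite{KO62} and Strassen~\cite{Strassen69}, and can be
seen as a form of Yates's algorithm~\cite{Yates37}. Brand et al.~\cite{BCLP} use
it to turn bounds on tensor rank into convolution algorithms. We include its
proof to keep the paper self-contained.

For arbitrary $f$, Brand et al.\ use an embedding of Strassen~\cite{Strassen88}
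to reach the base $|D|^{2\omega/3}$, where $\omega$ is the exponent of matrix
multiplication; see~\cite{AL26} for a refinement. The recent bound
$\omega\le9/4$ over $\mathbb{C}$~\cite{OpenAI26,Li26} brings $2\omega/3$ down to
$3/2$. As a proof of Theorem~\ref{thm:main}, this route rests on a substantial
black box. The exponent $\log_27$ of Strassen's algorithm falls short for all
$2\le|D|\le6$. For $|D|=2$ the reduction needs
$\omega\le\frac32\log_23\approx2.377$, which was first achieved by Coppersmith
and Winograd~\cite{CW90}.

The quantities in Section~\ref{sec:cover} are familiar from the theory of tensor
rank, which offers another route to the theorem. Howell~\cite{Howell78} bounded
the rank of $d\times d\times d$ tensors by $\lceil3d^2/4\rceil$ over a wide class
of rings, using a generalization of Gaussian elimination. Ja'Ja'~\cite{JaJa79}
used the Kronecker canonical form to bound the rank of real and complex
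$2\times r\times t$ tensors by $r+\lfloor t/2\rfloor$; an inductive proof over
the reals appears in~\cite{SSM08}. The latter bound fails over
$\mathbb{F}_2$~\cite{SMS08}, and hence over $\Int$. Our
Lemma~\ref{lem:two} shows that it does hold over $\Int$ for the tensors that come
from functions. The lemma uses the graph of~\cite{EKMSW} and the textbook notion
of fundamental cycles. To our knowledge, the way it combines them is new. None of
the results cited in this section is used in our proofs.

\subsection{Organization}

Section~\ref{sec:prelim} states the general theorem and splits it into two
lemmas. Section~\ref{sec:algo} proves the first, which is the recursion, and
Section~\ref{sec:cover} proves the second, which is the forest construction.
Section~\ref{sec:conclusion} records a few by-products and an open problem.

\section{Preliminaries}\label{sec:prelim}

We write $\iv{P}$ for the truth value, $0$ or $1$, of a statement $P$, and
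$a\|\bu$ for the vector obtained by putting $a$ in front of $\bu$. From now on,
$L$, $R$ and $T$ are nonempty finite sets and $f\from L\times R\to T$. We picture
$f$ as a table with rows $L$ and columns $R$. For $\bu\in L^n$ and $\bw\in R^n$
let $\bu\oplus_f\bw\deff(f(\bu_1,\bw_1),\ldots,f(\bu_n,\bw_n))$.

\begin{definition}[\fConv]
The input consists of $g\from L^n\to\{-M,\ldots,M\}$ and
$h\from R^n\to\{-M,\ldots,M\}$. The output is the function
$g\fconv h\from T^n\to\Int$ given by
$(g\fconv h)(\bv)\deff\sum_{\bu\oplus_f\bw=\bv}g(\bu)\,h(\bw)$.
\end{definition}

\begin{theorem}[{cf.~\cite[Theorem~2.3]{EKMSW}}]\label{thm:general}
\fConv{} can be solved deterministically in time
$\Oc{(c^n+|L|^n+|R|^n+|T|^n)}$, where
\begin{equation}\label{eq:c}
  c\deff\left\lfloor\frac{|L|}{2}\right\rfloor\cdot
        \left(|R|+\left\lfloor\frac{|T|}{2}\right\rfloor\right)
        +\iv{|L|\text{ is odd}}\cdot|R|.
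\end{equation}
\end{theorem}

This $c$ is the constant of~\cite{EKMSW} with $|T|/2$ rounded down. The terms
$|L|^n+|R|^n+|T|^n$ are the sizes of the input and the output, so they cannot be
avoided. In~\cite{EKMSW} they appear in the algorithmic lemma and are left
implicit in the theorem.

Theorem~\ref{thm:main} is the case $L=R=T=D$. Indeed, for $d\deff|D|$ we get
$c=\frac d2\cdot\frac{3d}2=\frac{3d^2}{4}$ if $d$ is even, and
$c=\frac{d-1}2\cdot\frac{3d-1}2+d=\frac{3d^2+1}{4}$ if $d$ is odd. In both cases
$c=\lceil3d^2/4\rceil\ge d$.

The proof needs one notion. Take variables $x_a$ for $a\in L$ and $z_t$ for
$t\in T$, and encode the column $b\in R$ by its \emph{column polynomial}
\[
  Q_b\deff\sum_{a\in L}x_a\,z_{f(a,b)}.
\]

\begin{definition}[Product Cover]
A \emph{product} is a polynomial
$\bigl(\sum_{a\in L}\alpha(a)x_a\bigr)\bigl(\sum_{t\in T}\gamma(t)z_t\bigr)$ with
integers $\alpha(a)$ and $\gamma(t)$. A \emph{product cover} of $f$ is a list of
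products such that every $Q_b$ is an integer linear combination of them.
\end{definition}

The least size of a product cover is the rank over $\Int$ of the tensor of $f$.
Theorem~\ref{thm:general} is immediate from the next two lemmas.

\begin{lemma}[Algorithm]\label{lem:algo}
If $f$ has a product cover of size $k$, then \fConv{} can be solved
deterministically in time $\Oc{(k^n+|L|^n+|R|^n+|T|^n)}$.
\end{lemma}

\begin{lemma}[Small Cover]\label{lem:cover}
Every $f\from L\times R\to T$ has a product cover of size at most $c$, with $c$
as in~\eqref{eq:c}.
\end{lemma}

\section{Convolution from a Product Cover}\label{sec:algo}

\begin{proof}[Proof of Lemma~\ref{lem:algo}]
Let the $j$-th product have coefficients $\alpha_j(a)$ and $\gamma_j(t)$, and let
$\beta_j(b)$ be its multiplier in the combination that equals $Q_b$. Comparing
the coefficients of $x_az_t$ in this combination gives
\begin{equation}\label{eq:rank}
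  \iv{f(a,b)=t}=\sum_{j=1}^k\alpha_j(a)\,\beta_j(b)\,\gamma_j(t)
  \qquad\text{for all }a\in L,\ b\in R,\ t\in T.
\end{equation}

If $n=0$, then $g$ and $h$ are numbers and the algorithm multiplies them.
Otherwise, for $j=1,\ldots,k$, it builds the tables
\[
  g_j(\bu)\deff\sum_{a\in L}\alpha_j(a)\,g(a\|\bu),\qquad
  h_j(\bw)\deff\sum_{b\in R}\beta_j(b)\,h(b\|\bw)
\]
on $L^{n-1}$ and $R^{n-1}$, and computes $g_j\fconv h_j$ recursively. It then
assembles the output using~\eqref{eq:rank}: for $t\in T$ and $\bv\in T^{n-1}$,
\[
  (g\fconv h)(t\|\bv)
  =\sum_{\bu\oplus_f\bw=\bv}\ \sum_{a,b}\iv{f(a,b)=t}\,g(a\|\bu)\,h(b\|\bw)
  =\sum_{j=1}^k\gamma_j(t)\,(g_j\fconv h_j)(\bv).
\]

Let $N\deff\max\{|L|,|R|,|T|\}$. At depth $i$ there are $k^i$ calls, each making
$\Oh(N^{n-i})$ arithmetic operations of its own. The total is
$\Oh((n+1)\max\{k,N\}^n)$. Each step down or up the recursion increases the
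largest absolute value by at most a constant factor, and two computed values are
multiplied only at the leaves. Thus all numbers have absolute value at most
$2^{\Oh(n)}M^2$, and each operation takes time polynomial in $n+\log M$.
\end{proof}

\section{Existence of a Small Product Cover}\label{sec:cover}

We first treat tables with two rows, and then add up over pairs of rows.

\subsection{Special Case: Two Rows}

\begin{lemma}\label{lem:two}
If $|L|=2$, then $f$ has a product cover of size at most
$|R|+\lfloor|T|/2\rfloor$.
\end{lemma}

\begin{proof}
Let $L=\{0,1\}$ and $X\deff x_0+x_1$. Regard each column $b\in R$ as an edge from
$p(b)\deff f(0,b)$ to $q(b)\deff f(1,b)$ in a multigraph with vertex set $T$. The
polynomial $Q_b=x_0z_{p(b)}+x_1z_{q(b)}$ can be written in two ways:
\begin{equation}\label{eq:edge}
  Q_b=Xz_{p(b)}+x_1\bigl(z_{q(b)}-z_{p(b)}\bigr)
     =Xz_{q(b)}+x_0\bigl(z_{p(b)}-z_{q(b)}\bigr).
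\end{equation}

Let $F\subseteq R$ be a maximal set of edges containing no cycle. Here directions
are ignored, and a loop or two parallel edges count as a cycle. Properly
$2$-color the forest $(T,F)$ and let $S$ be the smaller color class. Then
$|S|\le\lfloor|T|/2\rfloor$, and every edge of $F$ has an endpoint in $S$. Our
cover consists of the products $Xz_t$ for $t\in S$, together with one product
$P_b$ for each edge $b$.

\begin{description}
\item[The edge $b$ is in $F$.]
Let $t$ be its endpoint in $S$. By~\eqref{eq:edge}, $P_b\deff Q_b-Xz_t$ is a
product. Hence $Q_b=P_b+Xz_t$ is an integer combination of the cover.

\item[The edge $b$ is not in $F$.]
By maximality, $b$ lies on a cycle $C\subseteq F\cup\{b\}$. Walk around $C$ in
the direction of $b$. Set $\varepsilon_e\deff1$ for the edges $e$ traversed
forwards and $\varepsilon_e\deff-1$ for the others. By~\eqref{eq:edge},
\[
  P_b\deff\sum_{e\in C}\varepsilon_eQ_e
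  =X\sum_{e\in C}\varepsilon_ez_{p(e)}
   +x_1\sum_{e\in C}\varepsilon_e\bigl(z_{q(e)}-z_{p(e)}\bigr).
\]
The last sum telescopes to $0$, so $P_b$ is a product. All edges of $C$ other
than $b$ are in $F$. By the first case,
$Q_b=P_b-\sum_{e\in C\setminus\{b\}}\varepsilon_eQ_e$ is therefore an integer
combination of the cover. \qedhere
\end{description}
\end{proof}

\begin{example}
Let $L=\{0,1\}$, $R=T=\{0,1,2\}$ and $f(a,b)=(a+b)\bmod3$. The graph is the
directed triangle $0\to1\to2\to0$. With $F=\{0,1\}$ and $S=\{1\}$, the cover is
\[
  Xz_1,\qquad P_0=x_0(z_0-z_1),\qquad P_1=x_1(z_2-z_1),\qquad
  P_2=X(z_0+z_1+z_2).
\]
We have $Q_0=P_0+Xz_1$, $Q_1=P_1+Xz_1$ and $Q_2=P_2-Q_0-Q_1$. Four products
replace the six of brute force.
\end{example}

\subsection{General Case}

\begin{proof}[Proof of Lemma~\ref{lem:cover}]
Split $L$ into $\lfloor|L|/2\rfloor$ pairs and, if $|L|$ is odd, one single row
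$a$. Each $Q_b$ is the sum of the corresponding column polynomials of these
parts, so covers of the parts combine into a cover of $f$. A pair needs at most
$|R|+\lfloor|T|/2\rfloor$ products by Lemma~\ref{lem:two}. The single row needs
at most $|R|$, as its column polynomials $x_az_{f(a,b)}$ are themselves products.
The total is at most $c$.
\end{proof}

This completes the proof of Theorems~\ref{thm:general} and~\ref{thm:main}.

\section{Conclusion and Future Work}\label{sec:conclusion}

The theorem of Esmer et al.\ follows from the standard recursion and one spanning
forest for each pair of rows. The same proof yields three further properties.

\begin{itemize}
\item \emph{Arbitrary rings.} Identity~\eqref{eq:rank} has integer coefficients,
and the recursion never divides or swaps two factors. The bound on the number of
arithmetic operations thus holds for tables with values in any ring.

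\item \emph{Linear space.} The $k$ recursive calls can be made one after another,
each result being added to the output at once. Depth $i$ then stores
$\Oh(N^{n-i})$ numbers. For $N\ge2$ the total is $\Oh(N^n)$, the size of the
input and output.

\item \emph{Partial functions.} Brand et al.~\cite{BCLP} point out that $f$ is
often partial in applications, whereas~\cite{EKMSW} assumes it is total. Give the
undefined entries a new value $\bot$ and set $z_\bot\deff0$. In
Lemma~\ref{lem:two}, let $S$ be the color class with fewer elements of $T$. The
product $Xz_\bot$ vanishes and can be dropped, so $c$ does not change.
\end{itemize}

Our construction shares no products between different pairs of rows. Can an
equally elementary argument exploit such sharing, and reach the base
$|D|^{2-\varepsilon}$ for some fixed $\varepsilon>0$ without fast matrix
multiplication?

\end{document}
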